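\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[A direct proof of a formula of Mortenson and Zwegers]{A direct proof of the formula of Mortenson and Zwegers for the Hecke--Appell-type sums\\ of Hikami and Lovejoy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\renewcommand\theta{\vartheta}
\newcommand\smod[1]{\ (\operatorname{mod} #1)}
\newcommand\sg{\operatorname{sg}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}


\begin{abstract}
We give a short proof of the formula of Mortenson and Zwegers that writes the Hecke--Appell-type sums of Hikami and Lovejoy in terms of products of indefinite binary theta series. The formula is obtained by dividing a theta function by each linear denominator and adding the results.
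\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Result}

Throughout, $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, and $q^\alpha:=e^{2\pi i\alpha\tau}$ for real $\alpha$. With $(x)_n:=\prod_{i=0}^{n-1}(1-q^ix)$ for $0\le n\le\infty$, the Jacobi triple product identity reads
\begin{equation*}
\Theta(x;q):=(x)_\infty(q/x)_\infty(q)_\infty=\sum_{n\in\Z}(-1)^nq^{\binom n2}x^n.
\end{equation*}
The only further property of $\Theta$ that we need is visible from the product:
\begin{equation}\label{eq:zero}
\Theta(q^n;q)=0\qquad\text{for all } n\in\Z.
\end{equation}
As usual, $\sg(r):=1$ for $r\ge0$, $\sg(r):=-1$ for $r<0$, and $\sg(r,s):=\frac12(\sg(r)+\sg(s))$.

Bryson, Ono, Pitman and Rhoades \cite{BOPR} found that at roots of unity the Kontsevich--Zagier series $\sum_{n\ge0}(q)_n$ of \cite{Za} is dual to the generating function for strongly unimodal sequences. Hikami and Lovejoy \cite{HL} extended this duality to a family of series $U_t^{(m)}(x;q)$ coming from torus knots, and they expanded each member of the family as a Hecke--Appell-type sum. We use the normalization of these sums chosen by Mortenson and Zwegers \cite{MZ}.

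\begin{definition}\label{def:fg}
For integers $1\le m<t$ and for $x\neq0$ not an integral power of $q$, put
\begin{equation*}
g_{t,m}(x):=\sum_{r\not\equiv s\smod{2}} \sg(r,s)\, \frac{(-1)^{\frac{r-s-1}2} q^{\frac18 r^2 + \frac{4t-1}4rs+\frac18 s^2 +\frac{t+m}2r+\frac{t-m}2 s}}{1-xq^{\frac{r+s+1}2}}
\end{equation*}
and
\begin{equation*}
f_{t,m}(x):= -q^{-\frac t2-\frac m2+\frac78}\, \frac{\Theta(x;q)}{(q)_\infty^3}\, g_{t,m}(x).
\end{equation*}
For $p\in\Z$, the associated indefinite binary theta series is
\begin{equation*}
\theta_{p,m}:=\sum_{r\not\equiv s\smod{2}} \sg(r,s)\,(-1)^{\frac{r-s-1}2} q^{\frac18 r^2 + \frac{4t-1}4rs+\frac18 s^2 +\frac{p+m}2r+\frac{p-m}2 s}.
\end{equation*}
\end{definition}

\begin{remark}
In this notation, \cite[Theorem 5.6]{HL} states that $(1-x)\,U_{t-1}^{(m)}(-x;q)=f_{t,m}(x)$. This explains the interest of $f_{t,m}$, but it is not used below.
\end{remark}

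We give a new proof of the main theorem of \cite{MZ}.

\begin{theorem}[{\cite[Theorem 1.7]{MZ}}]\label{theo:main}
If $t\ge2$ and $1\le m<t$, then
\begin{align*}
f_{t,m}(x) &= -\frac{q^{-\frac34t-\frac m2+\frac78}}{(q)_\infty^3}\sum_{k\operatorname{mod} 2t} (-1)^k q^{\frac1{4t} (k-t)^2} \theta_{k-t,m}\\
&\qquad\qquad\cdot \sum_{\substack{r,l\in\Z\\ l\equiv k\smod{2t}}} \sg(r,l)\, (-1)^r q^{\frac12 r^2+lr+\frac{2t-1}{4t}l^2+\frac12 r + \frac12l} x^{-r}.
\end{align*}
\end{theorem}

The inner sums converge absolutely for every $x\ne0$, because $rl\ge0$ whenever $\sg(r,l)\neq0$. So once the identity is proved, it extends by continuity to the integral powers of $q$. Mortenson and Zwegers combine it with separate results on the two factors in each summand \cite[Lemma 2.1(d), Theorem 1.8]{MZ} to obtain the mixed mock modularity of the series of Hikami and Lovejoy.

The proof of Theorem \ref{theo:main} in \cite{MZ} is indirect. It uses the partial fraction expansion of $1/\Theta(x;q)$ to derive an inhomogeneous $q$-difference equation for $f_{t,m}$, and turns this equation into a recurrence for rescaled Laurent coefficients. The decay of these coefficients gives an auxiliary identity for each residue class modulo $2t-1$. With these identities a candidate solution is checked against the recurrence, and a uniqueness argument finishes the proof. We know of no other proof in the literature. The same method was applied to related sums by Borozenets \cite{Bo} and by Allen and Osburn \cite{AO}. The latter also write the Laurent coefficients as contour integrals, in order to show that they decay.

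Our proof needs none of these steps. We insert the elementary expansion
\begin{equation}\label{eq:key}
\frac{\Theta(x;q)}{1-xq^n}=\sum_{r,l\in\Z}\sg(r,l)\,(-1)^{r+l}q^{\binom{r+l+1}2+ln}x^{-r}\qquad(n\in\Z)
\end{equation}
into the definition of $f_{t,m}$. Since $n$ occurs on the right only through $q^{ln}$, the remaining summation produces $\theta_{l+t,m}$, and sorting the terms by $l$ modulo $2t$ gives the theorem.

We do not claim \eqref{eq:key} as new. It follows from the shift relations of Hickerson and Mortenson \cite[Section 6]{HM} for the Hecke-type double-sums $f_{a,b,c}$, in the degenerate case $a=b=c=1$. From \cite{MZ} we keep the quasi-periodicity of $\theta_{p,m}$ in $p$ \cite[Lemma 2.1(a)]{MZ}, and the standard device of shifting the arguments of $\sg$. Both \eqref{eq:key} and the quasi-periodicity are proved in full in Section \ref{section:proof-main}, before we deduce Theorem \ref{theo:main}.

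\section{Proof of Theorem \ref{theo:main}}\label{section:proof-main}

Fix integers $1\le m<t$ and a number $x\ne0$ that is not an integral power of $q$. We start by collecting the terms of $g_{t,m}$ that share a denominator. For $n\in\Z$ let
\begin{equation*}
A_n:=\sum_{j\in\Z}\sg(n+j,n-j-1)\,(-1)^jq^{-(2t-1)\binom{j+1}2+mj}.
\end{equation*}
Only the $2|n|$ indices with $-|n|\le j<|n|$ contribute to this sum.

\begin{lemma}\label{lem:A}
The following hold for all $n,p\in\Z$:
\begin{enumerate}
\item[\textnormal{(a)}] $|A_nq^{tn^2}|\le 2|n|\,|q|^{\frac12n^2+\frac12|n|}$;
\item[\textnormal{(b)}] $\displaystyle g_{t,m}(x)=q^{\frac18+\frac{m-t}2}\sum_{n\in\Z}\frac{A_nq^{tn^2}}{1-xq^n}$ \ and \ $\displaystyle\theta_{p,m}=q^{\frac18+\frac{m-p}2}\sum_{n\in\Z}A_nq^{tn^2+(p-t)n}$;
\item[\textnormal{(c)}] $q^{\frac{p^2}{4t}}\theta_{p,m}$ depends only on $p$ modulo $2t$.
\end{enumerate}
\end{lemma}

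\begin{proof}[Proof of Lemma \ref{lem:A}]
(a) If $-|n|\le j<|n|$, then $\binom{j+1}2\le\binom{|n|}2$ and $mj\ge-(t-1)|n|$. Hence each of the $2|n|$ powers of $q$ in $A_nq^{tn^2}$ has exponent at least
\[ tn^2-(2t-1)\tbinom{|n|}2-(t-1)|n|=\tfrac12n^2+\tfrac12|n|.\]

(b) The substitution $(r,s)=(n+j,n-j-1)$ is a bijection from $\Z^2$ onto the pairs of opposite parity, with $n=\frac{r+s+1}2$ and $j=\frac{r-s-1}2$. Under it, the exponent of $q$ in $\theta_{p,m}$ becomes
\[\begin{split}
\tfrac18(r-s)^2+trs&+\tfrac p2(r+s)+\tfrac m2(r-s)\\
&=\tfrac18+\tfrac{m-p}2+tn^2+(p-t)n-(2t-1)\tbinom{j+1}2+mj,
\end{split}\]
and the exponent in the numerator of $g_{t,m}$ is the case $p=t$. Both double series converge absolutely, by the termwise estimate in (a) and because $\inf_n|1-xq^n|>0$. Summing over $j$ first gives the two formulas.

(c) We must show that $\theta_{p,m}=q^{p+t}\theta_{p+2t,m}$. When $n$ increases by $1$, the sign $\sg(n-j-1)$ changes only for $j=n$, and $\sg(n+j)$ only for $j=-n-1$, in both cases from $-1$ to $1$. Thus
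\[ A_{n+1}-A_n=(-1)^nq^{-(2t-1)\binom{n+1}2}\bigl(q^{mn}-q^{-m(n+1)}\bigr).\]
We apply (b), with $n$ replaced by $n+1$ in the series for $\theta_{p,m}$, and obtain
\[\begin{split}
\theta_{p,m}-q^{p+t}\theta_{p+2t,m}&=q^{\frac18+\frac{m+p}2}\sum_{n\in\Z}(A_{n+1}-A_n)\,q^{2t\binom{n+1}2+pn}\\
&=q^{\frac18+\frac{m+p}2}\bigl(\Theta(q^{p+m+1};q)-q^{-m}\Theta(q^{p-m+1};q)\bigr).
\end{split}\]
This vanishes by \eqref{eq:zero}.
\end{proof}

The second lemma is the expansion \eqref{eq:key}, with a bound that allows us to sum it over $n$.

\begin{lemma}\label{lem:key}
Identity \eqref{eq:key} holds for every $n\in\Z$. The absolute values of the terms on its right-hand side have sum at most $K|q|^{-\frac12n^2}$, where $K<\infty$ does not depend on $n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Put $w(r,l):=(-1)^{r+l}q^{\binom{r+l+1}2+ln}x^{-r}$. Completing the square gives
\[\tbinom{r+l+1}2+ln=\tbinom{r+1}2+\tfrac12(l+n)^2-\tfrac12n^2+\bigl(r+\tfrac12\bigr)l,\]
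and the last term is nonnegative whenever $\sg(r,l)\ne0$. So the bound holds with
\[K:=\sum_{r\in\Z}|q|^{\binom{r+1}2}|x|^{-r}\cdot\sum_{l\in\Z}|q|^{\frac12l^2}.\]
Since $xq^nw(r,l)=w(r-1,l+1)$, multiplication by $1-xq^n$ makes the series telescope:
\[\begin{split}
(1-xq^n)\sum_{r,l\in\Z}\sg(r,l)\,w(r,l)&=\sum_{r,l\in\Z}\bigl(\sg(r,l)-\sg(r+1,l-1)\bigr)\,w(r,l)\\
&=\sum_{r\in\Z}w(r,0)-\sum_{l\in\Z}w(-1,l)=\Theta(x;q)+x\,\Theta(q^n;q).
\end{split}\]
By \eqref{eq:zero} this equals $\Theta(x;q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Multiply \eqref{eq:key} by $q^{\frac18+\frac{m-t}2}A_nq^{tn^2}$ and sum over $n\in\Z$. By Lemmas \ref{lem:A}(a) and \ref{lem:key}, the resulting triple series is majorized by a constant multiple of $\sum_n|n|\,|q|^{|n|/2}<\infty$. We may therefore sum over $n$ first, and Lemma \ref{lem:A}(b) with $p=l+t$ gives
\begin{equation}\label{eq:unsorted}
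\Theta(x;q)\,g_{t,m}(x)=\sum_{r,l\in\Z}\sg(r,l)\,(-1)^{r+l}q^{\binom{r+l+1}2+\frac l2}\,\theta_{l+t,m}\,x^{-r}.
\end{equation}
For $l\equiv k\smod{2t}$ we have $(-1)^l=(-1)^k$ and, by Lemma \ref{lem:A}(c),
\[\theta_{l+t,m}=q^{-\frac1{4t}(l+t)^2}\cdot q^{\frac1{4t}(k-t)^2}\theta_{k-t,m}.\]
Moreover,
\[\tbinom{r+l+1}2+\tfrac l2-\tfrac1{4t}(l+t)^2=\tfrac12r^2+lr+\tfrac{2t-1}{4t}l^2+\tfrac12r+\tfrac12l-\tfrac t4.\]
Splitting \eqref{eq:unsorted} according to the class $k$ of $l$ modulo $2t$ and multiplying by $-q^{-\frac t2-\frac m2+\frac78}/(q)_\infty^3$ now gives the stated formula.
\end{proof}

\begin{remark}
The proof accounts for the shape of Theorem \ref{theo:main}. The indefinite form in the inner sum is $\frac12(r+l)^2-\frac1{4t}l^2$. Its positive square comes from $\Theta(x;q)$, and its negative square from the quasi-periodicity of $\theta_{p,m}$. The restriction on $m$ enters only through the estimate in Lemma \ref{lem:A}(a), which permits the interchange of summations leading to \eqref{eq:unsorted}.
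\end{remark}

\end{document}
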